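# The Bayesian–frequentist hybrid estimator: a sharp existence threshold and expansions to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan (2009) estimates one part of a parameter by a Bayes rule and the rest by maximum likelihood, through a joint inf–sup optimization. His main theorem is an asymptotic expansion of this estimator. We show that the joint optimizer can fail to exist in regular models, and that the published second-order term is incorrect even when it does exist. We find the sharp asymptotic threshold for existence. We prove expansions to all orders for a larger class of losses, with one more term under the same number of derivatives. For quadratic loss we also describe the minimax solution above the threshold and at it. At the threshold it can differ from the maximum likelihood estimator by a term of order $n^{-3/4}$.

## 1. Introduction

Let $\theta=(\alpha,\beta)\in\mathcal A\times\mathcal B$ be a Euclidean parameter with $\alpha\in\mathbb R^a$. Let $L_n=e^{n\ell_n}$ be the likelihood, $\pi$ a prior density for $\alpha$, and $W$ a loss. Yuan [13, (2.1)] defines the hybrid estimator as the joint "arg inf sup" of

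$$G_n(d,\beta)=\int W(d-\alpha)L_n(\alpha,\beta)\pi(\alpha)\,d\alpha ,$$

minimizing in $d$ and maximizing in $\beta$. We take $d\in\mathbb R^a$ and treat four readings of this definition.

- A **saddle point**: $d$ minimizes $G_n(\cdot,\beta)$ and $\beta$ maximizes $G_n(d,\cdot)$.
- A **maximin pair** $\theta_n^-=(d_n^-,\beta_n^-)$: $\beta$ maximizes $\inf_dG_n$ and $d$ attains that infimum.
- A **minimax pair** $\theta_n^+=(d_n^+,\beta_n^+)$: $d$ minimizes $\sup_\beta G_n$ and $\beta$ attains that supremum.
- A **plug-in pair**: $d$ minimizes $G_n(\cdot,\beta)$ and $\partial_\beta\ell_n(d,\beta)=0$. This score equation is the one used in the proof of [13, Theorem 2.4].

A saddle point is both a maximin and a minimax pair.

### Previous results

For ordinary Bayes estimators, expansions to all orders are due to Gusev [4]. Recent second-order theory includes Okudo and Yano [8] on posterior means and modes, and Yano [12] on general smooth losses. Integrated likelihood is surveyed in [1]. Cattaneo [2] studies minimax likelihood-weighted loss, an idea related to the minimax pair. The hybrid method is applied in [5, 6].

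For the inf–sup problem itself, the strongest statement I know remains [13, Theorem 2.4]. It assumes correctly specified i.i.d. data, $k+2$ derivatives of the likelihood, $k$ derivatives of the prior, and a convex loss equal near zero to a sum of even powers of the coordinates. It asserts an expansion of $\sqrt n(\theta_n-\theta_0)$ through order $n^{-(k-1)/2}$. In particular, by [13, Fact (iv)], it asserts

$$n(\beta_n-\hat\beta)\to J^{21}\nabla\log\pi(\alpha_0)\quad\text{in probability}.\tag{1}$$

Here $\hat\theta=(\hat\alpha,\hat\beta)$ is the maximum likelihood estimator (MLE), and $J^{ij}$ are the blocks of the inverse information. Remark 1 of [13] asserts that the joint optimizer generally exists.

### What is new

1. **Expansions (Theorem 1).** We expand maximin and plug-in pairs through order $n^{-k/2}$. The loss may be nonsmooth, asymmetric or nonseparable, and the data may be dependent or misspecified. The second-order term is explicit. It shows that (1) is false under each of the four readings.
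2. **Existence (Theorem 2).** An explicit number $\Lambda$ governs existence. For large $n$ there is a unique saddle point if $\Lambda<1$ and none if $\Lambda>1$. For scalar $\alpha$ and loss $|u|^p$, the threshold is a squared correlation of $1/(p+1)$.
3. **Above and at the threshold (Theorem 3).** For quadratic loss we find the limiting duality gap, the location of the minimax pairs, and their critical limit law.

Our model conditions are of the Laplace-regularity type [7], rather than the Hellinger type used in [13]; no implication between the two is claimed. Our remainders are pathwise or in probability. The basic device, a Laplace expansion followed by inversion of estimating equations, is classical [4, 7, 10].

## 2. Setting and results

### Assumptions

Fix $k\ge1$ and put $\varepsilon=n^{-1/2}$. Write $O(n^{-\infty})$ for a quantity that is $O(n^{-N})$ for every $N$. Statements concern a fixed data sequence unless probability is mentioned. The letters $c,C$ denote positive constants.

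**(L)** $W\ge0$ is convex and $W(u)\le C(1+|u|)^s$. The coordinates can be grouped into blocks $u_j$ (possibly a single block) so that, near zero,
$$W(u)=\sum_jW_j(u_j),\qquad W_j=w_{j,0}+\dots+w_{j,k}+\tilde w_j .$$
All these functions are locally Lipschitz and vanish at zero. Each $w_{j,i}$ is positively homogeneous of degree $p_j+i$, where $p_j\ge1$ is real. The leading term $w_j:=w_{j,0}$ is positive away from zero. Finally, $\nabla\tilde w_j(v)=o(|v|^{p_j+k-1})$ a.e. as $v\to0$.

This covers all losses in conditions (B8)–(B10) of [13]. It also covers powers $\|u\|^p$ of any norm with $p\ge1$, quantile losses and Huber's loss. Each $w_j$ is convex, being a limit of rescalings of $W_j$. Put $p=\min_jp_j$ and $\lambda_{n,j}=\varepsilon^{p_j-p}$.

**(R1)** On a closed ball $U\subset\mathcal A\times\mathcal B$ centred at $\theta_0$, we have $\ell_n\to\ell$ in $C^{k+2}(U)$. Moreover $\nabla\ell(\theta_0)=0$ and $-\nabla^2\ell(\theta_0)\succ0$.

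**(R2)** $\pi$ is positive and $C^k$ near $\alpha_0$.

**(R3)** $L_n$ is continuous in $\beta$, and for every $\delta>0$,
$$\int(1+|\alpha|)^s\sup_{\beta:\,|\theta-\theta_0|>\delta}L_n(\theta)\,\pi(\alpha)\,d\alpha=L_n(\theta_0)\,O(n^{-\infty}).$$

The next condition is not needed for Theorem 1.

**(R4)** On a neighbourhood $\mathcal B_0$ of $\beta_0$, $L_n$ is $C^2$ in $\beta$, and for every $\delta>0$,
$$\int_{|\alpha-\alpha_0|>\delta}(1+|\alpha|)^s\sup_{\beta\in\mathcal B_0,\ |\nu|\le2}|\partial_\beta^\nu L_n|\,\pi(\alpha)\,d\alpha=L_n(\theta_0)\,O(n^{-\infty}).$$

For i.i.d. data these hold almost surely under familiar conditions.

- The convergence in (R1) follows from the uniform strong law when the derivatives of $\log f(x\mid\theta)$ have an integrable envelope on $U$.
- (R3) holds if $\int(1+|\alpha|)^s\pi<\infty$ and Wald's [11] separation property holds: $\limsup_n\sup_{|\theta-\theta_0|>\delta}\ell_n(\theta)<\ell(\theta_0)$ for all $\delta>0$.
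- (R4) holds if, in addition, the first two $\beta$-derivatives of $\log f$ are continuous and bounded on $\mathcal B_0$ by an integrable function of $x$ times $(1+|\alpha|)^{s'}$, and $\pi$ has a moment of order $s+2s'$.

Shrink $U$ so that (R2) holds there and $-\nabla^2\ell_n\succeq cI$ on $U$ for large $n$. Let $\hat\theta\to\theta_0$ be the maximizer of $\ell_n$ on $U$. Under Wald's property it is the MLE.

### The coefficients

By a *jet* $\mathcal J$ we mean the values at one point of $D^2\ell,\dots,D^{k+2}\ell$ and $D\log\pi,\dots,D^k\log\pi$. Let $\mathcal J_n$ be the jet of $(\ell_n,\pi)$ at $\hat\theta$. It converges to the jet $\mathcal J_\infty$ of $(\ell,\pi)$ at $\theta_0$. The following quantities are functions of a jet. In limit statements they are evaluated at $\mathcal J_\infty$, and a hat means evaluation at $\mathcal J_n$.

Put $J=-D^2\ell$, $T=D^3\ell$, $\rho=\nabla\log\pi$, and
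$$V=J_{11}^{-1},\qquad B=-VJ_{12},\qquad S=J_{22}-J_{21}VJ_{12},\qquad K=\binom BI .$$
Let $Z\sim N(0,V)$ and $\phi_j(t_j)=E\,w_j(t_j-Z_j)$. By Lemma 1 below, $\phi_j$ has a unique minimizer $q_j$, and $H_j=\nabla^2\phi_j(q_j)\succ0$. Let $q=(q_j)_j$. If every $w_j$ is even, then $q=0$.

For $z=(u,b)$ and a formal variable $\eta$, define
$$P_r(z)=\frac{D^{r+2}\ell[z,\dots,z]}{(r+2)!}+\frac{D^r\log\pi[u,\dots,u]}{r!},\qquad \exp\Big(\sum_{r=1}^k\eta^rP_r\Big)=\sum_{r\ge0}\eta^rQ_r .$$
For $x=(t,b)$, let
$$g_{j,r}(x)=\sum_{i=0}^r\int w_{j,i}(t_j-u_j)\,Q_{r-i}(z)\,e^{-z'Jz/2}\,du,\qquad g_j(x;\eta)=\sum_{r=0}^k\eta^rg_{j,r}(x).$$
Given weights $\lambda_j\ge0$, with $\lambda_j=1$ when $p_j=p$, set
$$\Psi(x;\eta)=\Big((\partial_{t_j}g_j)_j,\ \sum_j\lambda_j\partial_bg_j\Big).$$
Define $c_r=c_r(\lambda,\mathcal J)$ by $c_0=(q,0)$ and
$$c_r=-\{\partial_x\Psi(c_0;0)\}^{-1}\,[\eta^r]\,\Psi(c_0+\eta c_1+\dots+\eta^{r-1}c_{r-1};\eta),\tag{2}$$
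where $[\eta^r]$ extracts a Taylor coefficient.

To write $c_1$ explicitly, let $w_\lambda(u)=\sum_j\lambda_jw_j(u_j)$ and $T(Z)=\sum_{h,i,l\le a}T_{hil}Z^hZ^iZ^l$, with superscripts denoting coordinates. Put
$$M=\frac{E[w_\lambda(q-Z)ZZ']}{E\,w_\lambda(q-Z)},\qquad T[M]_h=\sum_{i,l\le a}T_{hil}M_{il},$$
$$\kappa_j=-H_j^{-1}E\big[\nabla w_{j,1}(q_j-Z_j)+\tfrac16\nabla w_j(q_j-Z_j)\,T(Z)\big].$$
In $T[M]$, the index $h$ runs over all coordinates of $\theta$.

### Main results

**Theorem 1 (expansions).** Assume (L) and (R1)–(R3).

(a) Maximin pairs exist for large $n$, and every choice of them satisfies
$$\sqrt n(\theta_n^--\hat\theta)=\sum_{r=0}^kn^{-r/2}c_r(\lambda_n,\mathcal J_n)+o(n^{-k/2}).\tag{3}$$
The $c_r$ are smooth, and
$$c_1=J^{-1}\binom\rho0+\binom\kappa0+\frac12KS^{-1}K'\,T[M].\tag{4}$$

(b) For large $n$ there are plug-in pairs within $O(n^{-1/2})$ of $\hat\theta$. Every such sequence has an expansion of the form (3), with $c_0^{\rm pl}=J^{-1}\binom{J_{11}q}{0}$. When $q=0$,
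$$c_1^{\rm pl}=J^{-1}\binom{\rho+J_{11}\kappa}{0}.\tag{5}$$

(c) If $w_{j,i}(-v)=(-1)^iw_{j,i}(v)$ for all $i,j$, then all coefficients of even index vanish in both expansions.

(d) Suppose the assumptions hold almost surely with nonrandom $\ell$ and $\theta_0$, and all $p_j-p$ are integers. Suppose also that
$$\Delta_i=\sqrt n\{D^i\ell_n(\theta_0)-D^i\ell(\theta_0)\}=O_P(1),\qquad 1\le i\le k+1.$$
Then either estimator satisfies
$$\sqrt n(\theta_n-\theta_0)=\sum_{r=0}^kn^{-r/2}\mathcal H_r(\Delta)+o_P(n^{-k/2}),$$
where the $\mathcal H_r$ are nonrandom polynomials.

Part (d) is the form used in [13], with one more term. For quadratic loss $u'\Omega u$, Gaussian fourth moments give
$$M=V+\frac{2V\Omega V}{\operatorname{tr}(\Omega V)},\qquad \kappa=\tfrac12V\,T[V]_\alpha .$$

For the existence question, put $\phi(t)=\sum_{j:\,p_j=p}\phi_j(t_j)$ and
$$\Lambda=\sup_{b\ne0}\frac{2\log\{\phi(q-Bb)/\phi(q)\}}{b'Sb}.$$
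This number depends only on $J$ and the leading part of the loss. It is zero when $J_{12}=0$.

**Theorem 2 (existence threshold).** Assume (L) and (R1)–(R3).

(a) If $\Lambda<1$ and (R4) holds, then for large $n$ there is exactly one saddle point. It is the only maximin pair and the only minimax pair, and it satisfies (3).

(b) If $\Lambda>1$, then for large $n$ there is no saddle point. More strongly, every $(d,\beta)$ such that $\beta$ maximizes $G_n(d,\cdot)$ lies at distance at least $c/\sqrt n$ from every maximin pair.

(c) For $W(u)=u'\Omega u$ with $\Omega\succ0$,
$$\Lambda=\frac{2\,\operatorname{eig}_{\max}\{\Omega(J^{11}-J_{11}^{-1})\}}{\operatorname{tr}(\Omega J_{11}^{-1})}.\tag{6}$$
For scalar $\alpha$ and $W(u)=|u|^p$,
$$\Lambda=\frac{pR^2}{1-R^2},\qquad R^2=\frac{J_{12}J_{22}^{-1}J_{21}}{J_{11}}.$$
In the latter case the threshold is $R^2=1/(p+1)$.

Write $|v|_S^2=v'Sv$ and $\hat\Lambda_n=\Lambda(\mathcal J_n)$.

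**Theorem 3 (quadratic loss).** Let $W(u)=u'\Omega u$ with $\Omega\succ0$. Assume (R1)–(R4) with $k\ge2$. Then minimax pairs exist for large $n$.

(a) If $\Lambda>1$, every choice of them satisfies
$$\sqrt n(d_n^+-\hat\alpha)\to0,\qquad n|\beta_n^+-\hat\beta|_S^2\to2(1-1/\Lambda).$$
Moreover,
$$\frac{\inf_d\sup_\beta G_n}{\sup_\beta\inf_dG_n}\to\Lambda e^{1/\Lambda-1}>1.$$

(b) If $\Lambda>1$ and the eigenvalue in (6) is simple, then for large $n$ there are exactly two minimax pairs. They share the same $d$, and each has an expansion of the form (3) with smooth coefficients.

(c) Let $\Lambda=1$. Along any subsequence on which $n|\hat\Lambda_n-1|\to\infty$, for large $n$ a saddle point exists if and only if $\hat\Lambda_n<1$. Along that subsequence,
$$n|\beta_n^+-\beta_n^-|_S^2=(2+o(1))(\hat\Lambda_n-1)_+ .$$

(d) Suppose the assumptions hold almost surely with nonrandom $\ell$ and $\theta_0$, and $\Lambda=1$. Suppose $\sqrt n(\hat\Lambda_n-1)\Rightarrow\xi$ with $P(\xi=0)=0$. Then, for any measurable choice of $\beta_n^+$,
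$$P(\text{a saddle point exists})\to P(\xi<0),\qquad n^{3/2}|\beta_n^+-\hat\beta|_S^2\Rightarrow2\xi_+ .$$

## 3. Examples

All three examples use squared error loss. The first two satisfy conditions (B1)–(B10) of [13] for every $k$.

**Example 1: (1) fails for saddle, maximin and minimax pairs.** Let the data be $N(\alpha,\beta)$, with $\alpha\in\mathbb R$, $\beta\in(1/2,2)$ and $\pi\equiv1$. Direct integration gives
$$G_n(d,\beta)\propto\beta^{-(n-1)/2}e^{-n\hat\beta/(2\beta)}\{(d-\bar x)^2+\beta/n\}.$$
For large $n$, all three readings give $(\bar x,\ n\hat\beta/(n-3))$. Hence $n(\beta_n-\hat\beta)\to3\beta_0$, whereas (1) predicts $0$. By Theorems 1 and 2, the same limit holds for the normal prior of [13, Example 4(c)].

The discrepancy is the last term of (4). For scalar $\alpha$ and loss $|u|^p$ we have $M=(p+1)V$. Then $\frac12T[M]$ is $p+1$ times the gradient of the Cox–Reid [3] adjustment $-\frac12\log(-\partial_\alpha^2\ell)$.

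When $J_{12}=0$, the $\beta$-component of (4) is $\frac12J_{22}^{-1}T[M]_\beta$, which does not involve $\pi$. Unless it vanishes, no prior on $\alpha$ makes the saddle point match the MLE to second order. The hybrid matching equations in [13, Section 3] miss this obstruction.

**Example 2: (1) fails for plug-in pairs.** Observe i.i.d. copies of $(X,Y)$, where $X$ is exponential with rate $e^{\alpha+\beta}$ and $Y\sim N(\beta,1)$ is independent of $X$. Let $\theta\in(-1,1)^2$ and let $\pi$ be uniform. Then $J_{11}=J_{12}=1$, $J_{22}=2$ and $\kappa=-1/2$. Formula (5) gives $n(\beta_n^{\rm pl}-\hat\beta)\to1/2$, whereas (1) predicts $0$.

**Example 3: nonexistence in simple regression.** Let $Y=\alpha+\beta X+e$ with independent $e\sim N(0,1)$, and put a normal prior on the intercept. Then $\Lambda=2(EX)^2/\operatorname{Var}X$.

If $X$ is uniform on $(0,1)$, then $\Lambda=6$. Almost surely there is no saddle point for large $n$. The minimax slope lies asymptotically $\sqrt{5/3}$ standard errors from the least squares slope.

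If $X$ is normal with mean $1$ and variance $2$, then $\Lambda=1$, and the delta method gives $\xi\sim N(0,10)$. A saddle point then exists with probability tending to $1/2$.

## 4. The local form of the criterion

**Lemma 1.** Each $\phi_j$ is positive, smooth and coercive, with positive definite Hessian everywhere.

*Proof.* Positivity and smoothness follow from Gaussian convolution. Jensen's inequality gives $\phi_j\ge w_j$, hence coercivity.

For $v\ne0$, the function $v'\nabla^2\phi_j\,v$ is the convolution of a positive Gaussian density with the nonnegative measure $\partial_v^2w_j$. If this measure were zero, $w_j$ would be affine along every line parallel to $v$. That contradicts $w_j(\pm v)>0=w_j(0)$. ∎

Completing the square gives
$$g_{j,0}(t,b)=\gamma\,e^{-b'Sb/2}\phi_j\big(t_j-(Bb)_j\big),\qquad\gamma=\int e^{-u'J_{11}u/2}\,du .\tag{7}$$
Define
$$\Gamma_n(t,b)=\frac{G_n(\hat\alpha+\varepsilon t,\hat\beta+\varepsilon b)}{\varepsilon^{a+p}L_n(\hat\theta)\pi(\hat\alpha)},\qquad\Gamma(t,b)=\gamma\,e^{-b'Sb/2}\phi(t-Bb).$$
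Throughout, $b$ is restricted by $\hat\beta+\varepsilon b\in\mathcal B$.

**Lemma 2.** On any compact set of $(t,b)$, for large $n$,
$$\Gamma_n=F_n+E_n,\qquad F_n=\sum_j\lambda_{n,j}F_{n,j}(t_j,b),$$
and the following hold uniformly on that set.

(i) $E_n$ is continuous, convex in $t$, and $O(n^{-\infty})$. Under (R4), its first two $b$-derivatives are also $O(n^{-\infty})$.

(ii) $F_{n,j}\to g_{j,0}$ in $C^2$, and $F_{n,j}=\hat g_j(\cdot\,;\varepsilon)+o(\varepsilon^k)$ in $C^1$.

(iii) If $W$ is a quadratic form, taken as one block, and (R4) holds, then $\Gamma_n=\hat g_1(\cdot\,;\varepsilon)+o(\varepsilon^k)$ in $C^2$.

Moreover, uniformly for bounded $t$ and all $b$,
$$\Gamma_n(t,b)\le Ce^{-c|b|^2}+O(n^{-\infty}),\qquad\Gamma_n(t,b)-\Gamma(t,b)\to0.\tag{8}$$

*Proof.* Choose $\delta$ so small that the representation in (L) holds on $|u|\le2\delta$ and $U$ has radius at least $4\delta$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $|u|\le\delta/2$ and supported in $|u|\le\delta$. Put $W_{j,\varepsilon}(v)=\varepsilon^{-p_j}W_j(\varepsilon v)$ and
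$$h_n(z)=\chi(\varepsilon u)\frac{L_n(\hat\theta+\varepsilon z)\pi(\hat\alpha+\varepsilon u)}{L_n(\hat\theta)\pi(\hat\alpha)},\qquad F_{n,j}=\int W_{j,\varepsilon}(t_j-u_j)h_n(u,b)\,du .$$
The remainder $E_n$ is the integral defining $\Gamma_n$ with the extra nonnegative weight $1-\chi(\alpha-\hat\alpha)$. Since $L_n(\hat\theta)\ge L_n(\theta_0)$, claim (i) follows from convexity of $W$, (R3), (R4) and dominated convergence.

For $|\varepsilon z|\le2\delta$ and $0\le\eta\le\varepsilon$, set
$$\Phi(\eta,z)=\int_0^1(1-v)D^2\ell_n(\hat\theta+v\eta z)[z,z]\,dv+\log\frac{\pi(\hat\alpha+\eta u)}{\pi(\hat\alpha)} .$$
The integral equals $\eta^{-2}\{\ell_n(\hat\theta+\eta z)-\ell_n(\hat\theta)\}$. Hence $h_n=\chi(\varepsilon u)e^{\Phi(\varepsilon,z)}$ and $\Phi\le C-c|z|^2$. Also
$$\partial_b\Phi=\int_0^1D\partial_\beta\ell_n(\hat\theta+v\eta z)[z]\,dv,\qquad\partial_b^2\Phi=\partial_\beta^2\ell_n(\hat\theta+\eta z).$$
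These three expressions involve only second derivatives of $\ell_n$, so each has $k$ continuous $\eta$-derivatives. By (R1) and (R2), those derivatives are bounded by a fixed polynomial in $|z|$. For bounded $z$ they are equicontinuous in $\eta$, uniformly in $n$.

Taylor's theorem in $\eta$ now gives, for $|\nu|\le2$ and bounded $b$,
$$\partial_b^\nu h_n=\sum_{r=0}^k\varepsilon^r\partial_b^\nu\{\hat Q_r(z)e^{-z'\hat Jz/2}\}+\varepsilon^k\omega_n(z),\tag{9}$$
where $|\omega_n|\le Ce^{-c|u|^2}$ and $\omega_n\to0$ locally uniformly. The cutoff matters only where $|u|\ge\delta/(2\varepsilon)$, and there every term is at most $e^{-c|u|^2}O(n^{-\infty})$.

By (L), the function $\varepsilon^{-k}(W_{j,\varepsilon}-\sum_{i\le k}\varepsilon^iw_{j,i})$ and its gradient tend to zero locally uniformly. Both are bounded by a fixed polynomial on $|\varepsilon v|\le2\delta$. Multiply this expansion by (9) and integrate. Dominated convergence gives the expansion in (ii), with up to one $t$-derivative and two $b$-derivatives.

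For the second $t$-derivative, integrate by parts:
$$\partial_{t_j}^2F_{n,j}=\int\nabla W_{j,\varepsilon}(t_j-u_j)\,(\partial_{u_j}h_n)'\,du .$$
Here $\partial_uh_n\to\partial_ue^{-z'Jz/2}$ locally uniformly, with a Gaussian bound. This completes (ii). For a quadratic loss, all $t$-derivatives can be placed on $W$, both in $F_n$ and in $E_n$. This gives (iii).

For (8), split the integral according to whether $|\theta-\theta_0|\le\delta$. On the inner part, $W(\varepsilon(t-u))\le C\varepsilon^p|t-u|^p$, and the normalized product of likelihood and prior is at most $Ce^{-c|z|^2}$. The outer part is $O(n^{-\infty})$ by (R3). This proves the bound in (8). Together with convergence on compact sets, it gives the uniform convergence. ∎

## 5. Proof of Theorem 1

**Step 1: the inner minimization.** Restrict $b$ to a fixed closed ball centred at $0$. Let $D$ be a product of closed balls, one for each block, containing all the points $q+Bb$ in its interior.

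By Lemma 1, (7) and Lemma 2(ii), each $F_{n,j}(\cdot,b)$ is uniformly strongly convex on its ball and has an interior minimizer $\tau_{n,j}(b)$. By the implicit function theorem, $\tau_n(b)\to q+Bb$ in $C^1$. Each $\lambda_{n,j}$ is a power of $n$, so for $t\in D$,
$$\Gamma_n(t,b)-\Gamma_n(\tau_n(b),b)\ge c\,n^{-C}|t-\tau_n(b)|^2-O(n^{-\infty}).$$
The function $\Gamma_n(\cdot,b)$ is convex on $\mathbb R^a$ and strictly convex on $D$. It therefore has a unique global minimizer $t_n(b)$. This minimizer is continuous in $b$, and uniformly
$$t_n(b)=\tau_n(b)+O(n^{-\infty}).\tag{10}$$

**Step 2: the outer maximization.** Let $m_n(b)=F_n(\tau_n(b),b)$. Since $\nabla m_n(b)=\partial_bF_n(\tau_n(b),b)$, we have
$$m_n(b)\to\gamma\phi(q)e^{-b'Sb/2}\quad\text{in }C^2.$$
Thus $m_n$ is uniformly strongly concave near $0$ and has a unique maximizer $b_n^\circ\to0$.

On the ball, $\inf_t\Gamma_n(t,b)$ is continuous and equals $m_n(b)+O(n^{-\infty})$. Outside the ball it is at most $\Gamma_n(0,b)$. By (8), this is less than $m_n(0)/2$ if the ball is large enough. So maximin pairs exist, and their $b$-coordinates tend to $0$.

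By strong concavity and (10), their local coordinates are $x_n^\circ+O(n^{-\infty})$, where $x_n^\circ=(\tau_n(b_n^\circ),b_n^\circ)\to(q,0)$. At $x_n^\circ$, each $\partial_{t_j}F_{n,j}$ vanishes and so does $\partial_bF_n$. Lemma 2(ii) gives
$$\Psi(x_n^\circ;\varepsilon,\lambda_n,\mathcal J_n)=o(\varepsilon^k).\tag{11}$$

**Step 3: inversion.** The substitution $u\mapsto t-u$ shows that $\Psi$ is smooth in $(x,\eta,\lambda,\mathcal J)$. By (7), $\Psi(c_0;0)=0$.

Suppose $(\dot t,\dot b)$ lies in the kernel of $\partial_x\Psi(c_0;0)$. The first blocks give $H_j(\dot t-B\dot b)_j=0$, so $\dot t=B\dot b$. The last block then gives $\{\sum_j\lambda_j\phi_j(q_j)\}S\dot b=0$, so $\dot b=0$. The Jacobian is therefore invertible, even when some $\lambda_j$ vanish.

Apply the implicit function theorem at $\eta=0$, $\lambda=\lim\lambda_n$, $\mathcal J=\mathcal J_\infty$. It gives a smooth local zero $X(\eta,\lambda,\mathcal J)$ of $\Psi$, with $|x-X|\le C|\Psi(x)|$ nearby. By (11),
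$$x_n^\circ=X(\varepsilon,\lambda_n,\mathcal J_n)+o(\varepsilon^k).$$
Expanding $X$ in $\eta$ gives (3), and matching powers in $\Psi(X;\eta)=0$ gives (2).

**Step 4: the coefficient $c_1$.** Use the coordinates $v=t-Bb$ and $b$. Since all the $t_j$-derivatives vanish at a zero of $\Psi$, the equations have the same form in these coordinates. Substituting $u=Bb+Z$ gives, up to $O(\eta^2)$,
$$g_j=\gamma e^{-b'Sb/2}E\Big[w_j(v_j-Z_j)\big\{1+\eta P_1\big((Z,0)+Kb\big)\big\}+\eta\,w_{j,1}(v_j-Z_j)\Big].$$
Put $v=q+\eta\dot v$ and $b=\eta\dot b$. The terms of order $\eta$ in the equations are
$$H_j\dot v_j=-E\big[\nabla w_{j,1}(q_j-Z_j)+\nabla w_j(q_j-Z_j)P_1(Z,0)\big],$$
$$S\dot b=\frac{E[w_\lambda(q-Z)\,K'\nabla P_1(Z,0)]}{E\,w_\lambda(q-Z)} .$$
Now $P_1(Z,0)=\rho'Z+T(Z)/6$ and $\nabla P_1(Z,0)=\binom\rho0+\frac12T[ZZ']$. Gaussian integration by parts gives $E[\nabla w_j(q_j-Z_j)\,\rho'Z]=-H_j(V\rho)_j$. Hence
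$$\dot v=V\rho+\kappa,\qquad\dot b=S^{-1}K'\Big\{\binom\rho0+\tfrac12T[M]\Big\}.$$
Finally, $c_1=(\dot v,0)+K\dot b$ and $J^{-1}=\operatorname{diag}(V,0)+KS^{-1}K'$. This gives (4) and proves (a).

**Step 5: plug-in pairs.** For bounded $t$ and large $n$, strong concavity of $\ell_n$ gives a unique local solution $b_n(t)$ of the score equation. It is continuous and converges uniformly to $-J_{22}^{-1}J_{21}t$. So the continuous map $t\mapsto t_n(b_n(t))$ converges locally uniformly to
$$t\mapsto q+VJ_{12}J_{22}^{-1}J_{21}t .$$
Because $J\succ0$, this limit is a strict contraction in the $J_{11}$-norm. Brouwer's theorem, applied on a ball about its fixed point, gives a plug-in pair for large $n$.

Define $\Psi^{\rm pl}$ by replacing the last block of $\Psi$ with
$$\partial_b\Big\{-\tfrac12x'Jx+\sum_{r=1}^k\eta^rP_r(x)\Big\}.$$
Let $x_n$ be any bounded sequence of plug-in pairs in local coordinates. By (10), Lemma 2(ii) and Taylor expansion of the score, $\Psi^{\rm pl}(x_n;\varepsilon,\mathcal J_n)=o(\varepsilon^k)$.

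At $\eta=0$ the equations say $t-Bb=q$ and $J_{21}t+J_{22}b=0$. Their only solution is $c_0^{\rm pl}$, so $x_n\to c_0^{\rm pl}$. A vector in the kernel of the Jacobian there has $\dot t=B\dot b$ and $S\dot b=0$, so it is zero. Step 3 therefore applies, with recursion (2) for $\Psi^{\rm pl}$.

When $q=0$, the first-order equations are $\dot t-B\dot b=V\rho+\kappa$ and $J_{21}\dot t+J_{22}\dot b=0$. These give (5) and prove (b).

**Step 6: parity.** We have $P_r(-z)=(-1)^rP_r(z)$, and likewise for $Q_r$. Under the hypothesis of (c), it follows that $g_j(-x;-\eta)=g_j(x;\eta)$. Both $\Psi$ and $\Psi^{\rm pl}$ are then odd in $(x,\eta)$, and $q=0$. Local uniqueness gives $X(-\eta)=-X(\eta)$, which proves (c).

**Step 7: expansion about $\theta_0$.** Let $\zeta=\sqrt n(\hat\theta-\theta_0)$. By strong concavity, $\zeta=O_P(1)$. With the convention $\Delta_{k+2}=0$, Taylor's theorem and (R1) give, for $1\le i\le k+2$,
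$$D^i\ell_n(\hat\theta)=\sum_{l=0}^{k+2-i}\frac{\varepsilon^l}{l!}\{D^{i+l}\ell(\theta_0)+\varepsilon\Delta_{i+l}\}[\zeta^{\otimes l}]+o_P(\varepsilon^{k+2-i}).\tag{12}$$
For $i=1$ the left side is zero. Dividing by $\varepsilon$ gives
$$J\zeta=\Delta_1+\varepsilon\,\Pi(\varepsilon,\zeta,\Delta)+o_P(\varepsilon^k)$$
for a fixed polynomial $\Pi$. Iterating expresses $\zeta$ as a polynomial in $(\varepsilon,\Delta)$, up to $o_P(\varepsilon^k)$.

By (2), $c_r$ involves only derivatives of $\ell_n$ of order at most $r+2$ and derivatives of $\log\pi$ of order at most $r$. By (12) and (R2), each of these is a polynomial in $(\varepsilon,\Delta)$ up to $o_P(\varepsilon^{k-r})$, with nonrandom value at $\varepsilon=0$. The $\lambda_{n,j}$ are integer powers of $\varepsilon$. Taylor expansion of the smooth functions $c_r$ in (3) proves (d). ∎

## 6. Proof of Theorem 2

Call a saddle point $(t^*,b^*)$ *strict* if each coordinate is the unique optimizer given the other. In that case, for $t\ne t^*$ and $b\ne b^*$,
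$$\inf_{t'}\Gamma_n(t',b)\le\Gamma_n(t^*,b)<\Gamma_n(t^*,b^*)<\Gamma_n(t,b^*)\le\sup_{b'}\Gamma_n(t,b').$$
So a strict saddle point is the only maximin pair and the only minimax pair.

**(a)** The definition of $\Lambda$ gives
$$\Gamma(q,b)\le\Gamma(q,0)\,e^{-(1-\Lambda)b'Sb/2},\tag{13}$$
with equality at $b=0$. Hence $\partial_b^2\Gamma(q,0)\prec0$. Choose closed balls $D$ about $q$ and $D'$ about $0$ such that $\partial_b^2\Gamma\prec0$ on $D\times D'$ and $q+BD'\subset\operatorname{int}D$.

By Lemma 2, for large $n$ the function $\Gamma_n$ is continuous on $D\times D'$, convex in $t$ and strictly concave in $b$. A continuous convex–concave function on a product of compact convex sets has a saddle point [9]. Call it $(t^*_n,b^*_n)$.

By Step 1, $t_n(b)\in D$ for all $b\in D'$. So $t_n^*=t_n(b_n^*)$ is the unique global minimizer given $b_n^*$, and $b_n^*$ maximizes $\inf_t\Gamma_n$ over $D'$. By Step 2, $(t_n^*,b_n^*)\to(q,0)$. Then (8) and (13) give
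$$\sup_{b\notin D'}\Gamma_n(t_n^*,b)<\Gamma_n(t_n^*,b_n^*)$$
for large $n$. The saddle point is therefore global and strict.

**(b)** Suppose the distance claim fails for every $c>0$. By Theorem 1, along a subsequence there are points $(t'_n,b'_n)\to(q,0)$ with $\Gamma_n(t'_n,b)\le\Gamma_n(t'_n,b'_n)$ for all $b$. In the limit, $\Gamma(q,b)\le\Gamma(q,0)$ for all $b$. This says $\Lambda\le1$, a contradiction. A saddle point is a maximin pair, so none can exist.

**(c)** For quadratic loss, $\phi(t)=t'\Omega t+\operatorname{tr}(\Omega V)$. Take $S^{1/2}b$ and $\{2/\operatorname{tr}(\Omega V)\}^{1/2}\Omega^{1/2}t$ as new coordinates, still called $b$ and $t$. Then
$$f(t,b):=\log\frac{\Gamma(t,b)}{\Gamma(0,0)}=\log\big(1+\tfrac12|t-Ab|^2\big)-\tfrac12|b|^2,\tag{14}$$
where $A=\{2/\operatorname{tr}(\Omega V)\}^{1/2}\Omega^{1/2}BS^{-1/2}$. Since $\log(1+x)\le x$, with ratio tending to $1$ as $x\to0$, we get $\Lambda=\|A\|^2$. The identity $BS^{-1}B'=J^{11}-V$ gives (6).

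For the scalar case, let $N\sim N(0,1)$. Then
$$E|N+x|^p=e^{-x^2/2}E\{|N|^p\cosh(xN)\}$$
and
$$\frac{E|N|^{p+2i}}{E|N|^p}=\prod_{l=1}^i(p+2l-1)\le(p+1)^i(2i-1)!!,$$
with equality for $i=0,1$. Summing the series for $\cosh$ gives $E|N+x|^p\le e^{px^2/2}E|N|^p$, with agreement through order $x^2$. Therefore
$$\Lambda=\frac{p\,BS^{-1}B'}{V}=p\Big(\frac{J^{11}}{V}-1\Big)=\frac{pR^2}{1-R^2}.\qquad∎$$

## 7. Proof of Theorem 3

Use the coordinates of (14) and put $y=|b|^2/2$.

**Existence and (a).** By (8), the convex functions $\sup_b\Gamma_n(\cdot,b)$ converge locally uniformly to $\max_b\Gamma(\cdot,b)$. The limit is even. It is also strictly convex, because the maximum is attained and each $\Gamma(\cdot,b)$ is strictly convex. So minimizers $t_n^+$ exist for large $n$ and tend to $0$.

By (8), the corresponding maximizers $b_n^+$ exist, are bounded, and accumulate only at maximizers of $f(0,\cdot)$. For fixed $y$, the maximum of $f(0,b)$ is $\log(1+\Lambda y)-y$. If $\Lambda\le1$, this is maximized only at $y=0$. If $\Lambda>1$, it is maximized only at $y=1-1/\Lambda$, with value $\log\Lambda-1+1/\Lambda$. The maximin value tends to $\Gamma(0,0)$ by Step 2. This proves (a).

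**(b)** Now $f(0,\cdot)$ has exactly two maximizers $\pm b^*$, on the top eigendirection of $A'A$. Its Hessian at these points is diagonal in an eigenbasis. The entry for the top direction is $-2(1-1/\Lambda)$. The entry for any other eigenvalue $\mu_i$ is $\mu_i/\Lambda-1$. All entries are negative.

By Lemma 2(iii) and (8), for small $t$ and large $n$ the function $\Gamma_n(t,\cdot)$ has exactly one local maximizer near each of $\pm b^*$. Every global maximizer is one of these two. Their values $m_{n,\pm}(t)$ converge in $C^2$ to functions $m_\pm$ with
$$\nabla m_+(0)=-\nabla m_-(0)=:v\ne0,\qquad\nabla^2m_\pm(0)\succeq\partial_t^2\Gamma(0,\pm b^*)\succ0 .$$
Here $v\ne0$ because $Ab^*\ne0$.

The point $t_n^+$ minimizes $\max(m_{n,+},m_{n,-})$ and is unique by strict convexity. Neither gradient vanishes near $0$, so the two values agree at $t_n^+$. Thus there are exactly two minimax pairs. For some $\omega\in[0,1]$, they solve
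$$\partial_b\Gamma_n(t,b_\pm)=0,\qquad\Gamma_n(t,b_+)=\Gamma_n(t,b_-),$$
$$\omega\,\partial_t\Gamma_n(t,b_+)+(1-\omega)\,\partial_t\Gamma_n(t,b_-)=0 .$$
Necessarily $\omega\to1/2$. Consider the Jacobian of the limiting system at $(0,b^*,-b^*,1/2)$. Eliminating $b_\pm$ through their invertible Hessians leaves
$$\begin{pmatrix}\frac12\{\nabla^2m_+(0)+\nabla^2m_-(0)\}&2v\\2v'&0\end{pmatrix},$$
which is invertible. By Lemma 2(iii), replacing $\Gamma_n$ by $\hat g_1(\cdot\,;\varepsilon)$ changes the system by $o(\varepsilon^k)$. The argument of Step 3 now gives the two expansions.

**(c)** Let $x_n^-$ be any maximin pair in local coordinates. By Theorem 1, $x_n^-=O(\varepsilon)$. It is a critical point of $\Gamma_n$, because $\Gamma_n$ is now $C^2$ and $t_n(b)$ is $C^1$.

Use the coordinates (14) computed from $\hat J$. Write $\hat f$ for the corresponding function, so that $\|\hat A\|^2=\hat\Lambda_n$. Define
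$$f_n(x)=\log\frac{\Gamma_n(x_n^-+x)}{\Gamma_n(x_n^-)},\qquad\mathcal R_n=f_n-\hat f .$$
By Lemma 2(iii), on compact sets
$$\log\Gamma_n=\text{const}+\hat f+\varepsilon\hat f_1+O(\varepsilon^2)\quad\text{in }C^2,$$
where $\hat f_1=\hat g_{1,1}/\hat g_{1,0}$. The derivatives of $\hat f$ and $\hat f_1$ are locally bounded, uniformly in $n$. Since $\hat f$ is even and $\hat f_1$ is odd, both $D^3\hat f$ and $D^2\hat f_1$ vanish at $0$.

It follows that $\|\nabla^2\mathcal R_n(x)\|\le C(\varepsilon|x|+\varepsilon^2)$. Also $\mathcal R_n$ and its gradient vanish at $0$. Hence, on compact sets,
$$|\mathcal R_n(x)|\le C(\varepsilon|x|^3+\varepsilon^2|x|^2).\tag{15}$$

By (8), $f_n(0,b)<0$ outside a fixed ball, and we work inside that ball. Put $\psi_n(y)=\log(1+\hat\Lambda_ny)-y$. On the relevant range, $\psi_n''\le-2c$. Split the subsequence into two cases.

*Case 1: $n(\hat\Lambda_n-1)\to-\infty$.* For $b\ne0$ and large $n$,
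$$f_n(0,b)\le(\hat\Lambda_n-1)y-cy^2+C(\varepsilon y^{3/2}+\varepsilon^2y)\le(\hat\Lambda_n-1+C'\varepsilon^2)\,y<0 .$$
So $x_n^-$ is a strict saddle point, and $\beta_n^+=\beta_n^-$.

*Case 2: $n(\hat\Lambda_n-1)\to+\infty$.* Let $y_*=1-1/\hat\Lambda_n$ and $\psi_*=\psi_n(y_*)\ge0$. Then $y_*\to0$, $\varepsilon^2=o(y_*)$, and $\psi_n(y)\le\psi_*-c(y-y_*)^2$. By Young's inequality, (15) gives, uniformly,
$$|\mathcal R_n(t,b)|\le o(1)\,(y_*^2+y^2+|t|^4).\tag{16}$$

Let $(\tilde t,\tilde b)$ be a minimax pair, measured from $x_n^-$. It tends to $0$ by the existence argument above. Put $\tilde y=|\tilde b|^2/2$, and let $\nu_n=f_n(\tilde t,\tilde b)$ be the minimax value. By (16),
$$\nu_n\le\sup_bf_n(0,b)\le\psi_*+o(y_*^2).\tag{17}$$

To control the effect of $\tilde t$, define
$$\Xi(y)=\max_{|b|^2=2y}\tfrac12|\tilde t-\hat Ab|^2-\hat\Lambda_ny .$$
Let $\mu_i$ be the eigenvalues of $\hat A'\hat A$, and let $v_i$ be the coordinates of $\hat A'\tilde t$ in an orthonormal eigenbasis. Then
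$$\Xi(y)=\tfrac12|\tilde t|^2+\max_{y_i\ge0,\ \sum y_i=y}\ \sum_i\big\{|v_i|\sqrt{2y_i}+(\mu_i-\hat\Lambda_n)y_i\big\}.$$
So $\Xi$ is concave on $[0,\infty)$. Putting all the weight on a top eigenvalue shows that $\Xi\ge|\tilde t|^2/2$. A nonnegative concave function on $[0,\infty)$ is nondecreasing, and its ratio to $y$ is nonincreasing. Hence
$$\Xi(y)\le\Xi(y_*)(1+y/y_*).\tag{18}$$

Now test $\tilde t$ against the sphere $y=y_*$, where $1+\hat\Lambda_ny_*=\hat\Lambda_n$. We have $\Xi(y_*)\to0$ and $|\tilde t|^4\le4\,\Xi(y_*)^2$. So (16) gives
$$\nu_n\ge\psi_*+\log\{1+\Xi(y_*)/\hat\Lambda_n\}-o(y_*^2+|\tilde t|^4)\ge\psi_*+\tfrac12\Xi(y_*)-o(y_*^2).$$
Comparison with (17) yields
$$\Xi(y_*)=o(y_*^2),\qquad|\tilde t|^2=o(y_*^2),\qquad\nu_n=\psi_*+o(y_*^2).$$

Finally, $\hat f(\tilde t,\tilde b)\le\psi_n(\tilde y)+\Xi(\tilde y)$. With (16) and (18), this gives
$$c(\tilde y-y_*)^2\le o(1)\,(y_*^2+\tilde y^2).$$
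Therefore $\tilde y/y_*\to1$. Since $2\tilde y=n|\beta_n^+-\beta_n^-|_{\hat S}^2$ and $\hat S\to S$, this is the asserted asymptotic formula. It holds for every choice of minimax and maximin pairs. The two therefore cannot coincide for large $n$, and there is no saddle point.

**(d)** The hypothesis implies $n|\hat\Lambda_n-1|\to\infty$ in probability. Every subsequence has a further subsequence along which this holds almost surely, and (c) applies along it. Consequently the event that a saddle point exists differs from $\{\hat\Lambda_n<1\}$ with probability tending to zero, and
$$n^{3/2}|\beta_n^+-\beta_n^-|_S^2=(2+o_P(1))\sqrt n\,(\hat\Lambda_n-1)_+ .$$
By Theorem 1, $\beta_n^--\hat\beta=O(n^{-1})$, which is negligible on the scale $n^{-3/4}$. This proves (d). ∎

## References

1. J. O. Berger, B. Liseo and R. L. Wolpert (1999). Integrated likelihood methods for eliminating nuisance parameters. *Statist. Sci.* 14, 1–28.
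2. M. Cattaneo (2013). Likelihood decision functions. *Electron. J. Stat.* 7, 2924–2946.
3. D. R. Cox and N. Reid (1987). Parameter orthogonality and approximate conditional inference. *J. Roy. Statist. Soc. B* 49, 1–39.
4. S. I. Gusev (1975). Asymptotic expansions associated with some statistical estimates in the smooth case. I. *Teor. Veroyatnost. i Primenen.* 20, 488–514.
5. G. Han, T. J. Santner, H. Lin and A. Yuan (2023). Bayesian-frequentist hybrid inference in applications with small sample sizes. *Amer. Statist.* 77.
6. G. Han, D. Yan, Z. Sun, J. Fang, X. Chang, L. Wilson and Y. Liu (2024). Bayesian-frequentist hybrid inference framework for single cell RNA-seq analyses. *Human Genomics* 18, 69.
7. R. E. Kass, L. Tierney and J. B. Kadane (1990). The validity of posterior expansions based on Laplace's method. In *Bayesian and Likelihood Methods in Statistics and Econometrics*, North-Holland, 473–488.
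8. M. Okudo and K. Yano (2023). Matching prior pairs connecting maximum a posteriori estimation and posterior expectation. arXiv:2312.09586.
9. M. Sion (1958). On general minimax theorems. *Pacific J. Math.* 8, 171–176.
10. L. Tierney and J. B. Kadane (1986). Accurate approximations for posterior moments and marginal densities. *J. Amer. Statist. Assoc.* 81, 82–86.
11. A. Wald (1949). Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* 20, 595–601.
12. S. Yano (2026). Invariant measures as estimators: second-order stochastic expansions and bias reduction. arXiv:2609.39355.
13. A. Yuan (2009). Bayesian frequentist hybrid inference. *Ann. Statist.* 37, 2458–2501. arXiv:0908.3413.
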